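# Shortest Non-trivial Cycles in Directed Surface Graphs with Additive Dependence on the Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a directed graph of complexity $n$ with non-negative edge weights, drawn on an orientable surface that has genus $g$ and $b$ boundary cycles. We show that a shortest non-contractible cycle of $G$ can be found, with high probability, in $O(n\log n+(g+b)^{O(1)})$ time. Fox's bound for this problem is $O((g^3+gb)n\log n)$. Our bound also holds for non-separating and non-null-homologous cycles. The main ingredient is a procedure that examines, in sublinear time, all cycles that cross a planarizing graph few times. For surfaces with many boundary cycles, we give a second algorithm that runs in $(g+1)n\log^{O(1)}n$ time, whatever the value of $b$.

## 1 Introduction

Cutting a surface along a short non-trivial cycle is a basic way to simplify its topology. A cycle is *non-contractible* if it cannot be shrunk to a point on the surface, and *non-separating* if its complement is connected.

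For undirected graphs, Thomassen [21] found shortest cycles of both kinds in cubic time, and Erickson and Har-Peled [7] in $O(n^2\log n)$ time. Kutz [14] reached $O(n\log n)$ time for each fixed genus. Cabello, Chambers, and Erickson [2] obtained $O(g^2n\log n)$, and Fox [9], building on Italiano et al. [10], obtained $2^{O(g)}n\log\log n$.

Directed graphs are harder, because two shortest paths that run in opposite directions may cross many times. Cabello, Colin de Verdière, and Lazarus [3] gave bounds of $O(n^2\log n)$ and $O(g^{1/2}n^{3/2}\log n)$. Erickson [6] found shortest non-separating cycles in $O(g^2n\log n)$ time and shortest non-contractible cycles in $g^{O(g)}n\log n$ time. Fox [9] lowered the latter bound to $O((g^3+gb)n\log n)$ and asked whether $g^3$ can be replaced by $g^2$. In genus zero, Łącki et al. [15] achieve $O(n\log^3n)$ for every $b$. For the related problem of finding a shortest directed cycle of any type, Mozes et al. [16] give an $O(gn\log^2n)$ bound. See [4] for a survey.

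### 1.1 Our results

In the genus-dependent bounds above, a function of $g$ multiplies a term that is at least linear in $n$. Our main result, Theorem 6.1, removes this factor. We compute a shortest non-contractible, non-separating, or non-null-homologous directed cycle in
$$O\big(n\log n+(g+b)^{O(1)}\big)$$
time. Thus there is a constant $c>0$ such that $O(n\log n)$ time suffices whenever $g+b\le n^c$. Our second result, Theorem 7.2, removes the dependence on $b$ in the remaining range: it finds a shortest non-contractible cycle in $(g+1)n\log^{O(1)}n$ time. Both algorithms are Monte Carlo and succeed with high probability.

We cut the graph into planar pieces joined by $N$ edges, where $N$ is roughly $\sqrt n$ (Section 3). Known techniques then compute a shortest path in about $N$ steps. Trying all $N$ sources costs about $N^2$, which still exceeds $n$ by a factor depending on the genus. We reduce this cost to about $N^{7/4}$ by grouping the sources into intervals and searching only from the two ends of each interval. Where the two searches agree topologically, they reveal the homotopy class of the optimal cycle. Where they disagree, there are few enough vertices to explore directly (Section 5). Once the class is known, a divide-and-conquer algorithm finds the cycle (Section 4).

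## 2 Preliminaries

### 2.1 Surfaces and Graphs

We use the model of [6, 9]. The graph $G$ is cellularly embedded on a connected orientable surface $\Sigma$, and each edge has a non-negative weight in each direction. Its complexity $n$ counts vertices, edges, and faces. Weights are added and compared in constant time. We put $\beta=g+b+1$, and $\tilde O$ hides factors polylogarithmic in $n$.

We fill each boundary cycle with a punctured disk, so $\Sigma$ becomes a closed surface $\bar\Sigma$ minus $b$ *punctures*. We assume $g\ge1$ or $b\ge2$, since otherwise every cycle is contractible. Forbidden directions receive a prohibitively large finite weight. By splitting vertices along edges of weight zero and adding prohibitive edges, we make $G$ a bounded-degree triangulation of size $O(n)$. Its dual $G^*$ is cubic, and the punctures lie at dual vertices.

Add positive random infinitesimals to the weights. By the Isolation Lemma [19], with high probability there is a unique shortest simple non-contractible cycle. We call it $\gamma$ and its length $L$. Every non-contractible closed walk contains a simple non-contractible cycle, so:

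> **(U)** Every non-contractible closed walk other than $\gamma$ is longer than $L$.

### 2.2 Shortest Paths

**Lemma 2.1** (Klein [12]; Cabello et al. [2]). *A directed graph of size $n$ and constant genus can be preprocessed in $O(n\log n)$ time so that the distance between a vertex of a chosen face and any other vertex, in either direction, is available in $O(\log n)$ time. For positive genus, the preprocessing is randomized.*

A *Monge block* is a matrix that satisfies $D_{ik}+D_{jl}\le D_{il}+D_{jk}$ for all $i<j$ and $k<l$, possibly after its columns are reversed. Distances between two disjoint boundary intervals of a disk form a Monge block.

**Lemma 2.2** (Fakcharoenphol and Rao [8]; Kaplan et al. [11]; see [17, §§2–3]). *Suppose a non-negatively weighted digraph is a union of single edges and of complete bipartite graphs weighted by Monge blocks, with each entry available in $\tilde O(1)$ time. Let $M$ be the total number of single edges, rows, and columns. Then a shortest path tree can be computed in $\tilde O(M)$ time.*

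### 2.3 Non-crossing Paths

We need a standard counting argument, of the kind used in [2].

**Lemma 2.3.** *Let $S$ be a connected orientable surface with $\chi(S)\ge-K$, where $K\ge1$. Fix a boundary segment $Z$ and $O(1)$ targets, each a point or a boundary segment disjoint from $Z$. Consider simple paths from $Z$ to the targets, and let homotopies slide endpoints along segments.*

*(a) If the paths are root-to-leaf paths of one tree, they fall into $O(K)$ homotopy classes.*

*(b) Suppose $q_1,\dots,q_k$ start in this order along $Z$, and any two that meet coincide from then on. Then $q_i$ and $q_{i+1}$ are homotopic for all but $O(K)$ indices $i$.*

*(c) If $q_i$ and $q_j$ in (b) are homotopic, they enclose a disk. It is bounded by the part of $Z$ between them, by the two paths up to their first common point, and, if they do not meet, by the part of the target between them.*

**Proof.** Remove a small disk at each point target, perturb the paths into disjoint arcs, and cut along the arcs. Give a resulting component $Y$ with $m$ arc sides the weight $m/2-\chi(Y)$. The weights sum to at most $K+O(1)$.

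Only $O(1)$ components contain an end of a segment, and these include all components of negative weight. Every other component of weight zero is a rectangle between two homotopic arcs. A component of positive weight has weight at least $m/6$. So all but $O(K)$ arc sides lie on such rectangles, which gives (a) and (b). The curve described in (c) is simple and contractible, so it bounds a disk. ∎

### 2.4 Covering Spaces

A *test cover* is the lift $\hat G$ of $G$ to a covering space of $\Sigma$ with at most four sheets. It *opens* a closed walk if some single-period lift of that walk has distinct endpoints. This property is invariant under free homotopy, and an opened walk is non-contractible.

Erickson [6] opens non-separating cycles with a double cover. Fox [9] makes a separating cycle non-null-homologous by lifting it. The next lemma combines randomized versions of these two ideas.

**Lemma 2.4.** *In $O(n)$ time we can draw a test cover that opens $\gamma$ with probability at least $1/8$.*

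**Proof.** Assign uniformly random bits to the edges, subject to every unpunctured face having even sum. This takes linear time using a dual spanning tree. The bits define a double cover. It opens each non-zero $\mathbb Z_2$-homology class with probability $1/2$, independently for linearly independent classes. Repeat the construction on each component of this cover to obtain $\hat G$.

If $\gamma$ is non-null-homologous, the first step suffices. Otherwise $\gamma$ separates $\Sigma$ into $\Sigma_1$ and $\Sigma_2$, where $\Sigma_1$ has no puncture. Each side without a puncture has positive genus, so we can choose a non-separating cycle in it. With probability at least $1/4$, the first cover opens the one or two chosen cycles.

In that event the preimage of $\Sigma_1$ is connected, and $\gamma$ has two closed lifts. If the preimage of $\Sigma_2$ is connected, each lift is non-separating. If not, $\Sigma_2$ has a puncture, and each lift separates the two copies of that puncture. Either way the lifts are non-null-homologous, and the second cover opens a given one with probability $1/2$. ∎

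Our subroutines will *report* a closed walk opened by a test cover by giving the cover, the walk's length, and one of its vertices. At the end we take the shortest report and run Dijkstra's algorithm between the lifts of its vertex. By (U), this returns $\gamma$ provided some report has length $L$.

## 3 Cutting the Surface into Pieces

The following lemma adapts the usual planarization by breadth-first levels and tree-cotree decompositions [5].

**Lemma 3.1.** *For any integer $t\ge1$, we can find in $O(n)$ time a subgraph $F$ of $G^*$ such that:*

*(a) $F$ contains all punctures, and every component of $\bar\Sigma\setminus F$ is a disk or an annulus.*

*(b) $F$ consists of $O(\beta)$ paths, possibly closed, that meet each other and the punctures only at their endpoints.*

*(c) $F$ has $O(\beta t+n/t)$ edges, and only $O(n/t)$ of them border annuli.*

**Proof.** Run an unweighted breadth-first search in $G$, from a root on a punctured face if there is one. For some residue modulo $t$, only $O(n/t)$ edges join a level with that residue to the next level. Since $G$ is a triangulation, their duals form disjoint simple cycles, which we call *necks*. The necks cut $\bar\Sigma$ into *slices*.

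Assign the root and each puncture to a slice whose closure contains it, keeping the root with a puncture next to it if $b\ge1$. Call a region *plain* if nothing is assigned to it. Repeatedly erase a neck that bounds a plain disk. Afterwards, repeatedly erase a neck between two plain annuli. At most $b+1$ regions are not plain, and every remaining plain region is an annulus or has negative Euler characteristic. Hence $O(\beta)$ necks remain. Put them in $F$.

Let $Y$ be a region other than a plain annulus. It consists of one slice with plain disks attached. No neck leading from this slice toward the root was erased, because a disk on the far side of such a neck would contain the root. Degrees are bounded, so every dual vertex of the closed slice is within $O(t)$ dual edges, inside the closed slice, of $\partial Y$ or of a fixed dual vertex next to the root.

Grow a breadth-first forest in the slice from these dual vertices. A tree-cotree decomposition, with the attached disks regarded as faces, gives $O(1+|\chi(Y)|)$ leftover edges that together with the forest cut $Y$ into a disk. Prune the forest to the paths that join its roots to the leftover edges and the assigned punctures. The complement remains a disk. Add these paths and the leftover edges to $F$. Over all regions we add $O(\beta)$ paths of length $O(t)$, each creating $O(1)$ branch vertices. ∎

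Subdivide each edge dual to $F$ into three edges, sharing its weight among them. The middle edge is a *portal*, and its endpoints are *terminals*. Deleting the portals leaves connected *pieces*, each drawn in a disk or annulus with its terminals as leaves on the boundary. The portals along one path of Lemma 3.1(b) form a *ribbon*, which we picture as a band joining two pieces. In a test cover, ribbons lift to ribbons and disk pieces lift to copies of themselves.

**Lemma 3.2.** *After $O(n\log n)$ preprocessing, the following holds. Suppose a graph is assembled, using $M$ portals, from copies of pieces and covers of annular pieces with at most four sheets. Then a shortest path tree on the ends of these portals can be computed in $\tilde O(M)$ time. The same time suffices for a shortest walk between two arbitrary vertices that visits one of these ends.*

**Proof.** Apply Lemma 2.1 to each boundary of each piece and of its $O(1)$ covers. Repeated halving splits the distances among any $k$ terminals on one boundary into Monge blocks with $O(k\log k)$ rows and columns in total.

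For distances from one boundary of an annulus to the other, we follow Mozes and Wulff-Nilsen [18]. Fix a shortest path $\sigma$ from a terminal on the first boundary to one on the second. For any other such pair of terminals, choose a shortest path $\pi$ with fewest edges outside $\sigma$. It meets $\sigma$ in subpaths that occur in reverse order along $\sigma$.

If an excursion of $\pi$ from $\sigma$ goes around the annulus, it forms with $\sigma$ a simple cycle that separates the earlier part of $\sigma$ from the second boundary. So $\pi$ has no further excursion that returns to $\sigma$. In the universal cover of the annulus, cut into strips by the lifts of $\sigma$, the path $\pi$ therefore stays within two strips of its starting strip. Five consecutive strips form a disk, which we also preprocess. The desired matrix is the minimum of five Monge blocks.

Now apply Lemma 2.2. Arbitrary endpoints are attached by single edges whose weights come from Lemma 2.1. ∎

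If $\gamma$ uses no portal, it is the shortest cycle around some annular piece. Two planar minimum cuts per annulus find all such cycles in $O(n\log n)$ total time [1]. Whenever we use a decomposition, we report those of these cycles that the test cover opens. We may thus assume that $\gamma$ uses a portal.

Taking $t=\lceil\sqrt{n/\beta}\,\rceil$ gives $O(\sqrt{\beta n})$ portals. To *probe* a vertex $v$, apply Lemma 3.2 with this decomposition to each pair of distinct lifts of $v$ in the test cover. A probe takes $\tilde O(\sqrt{\beta n})$ time. It reports $L$ if $v\in\gamma$ and the cover opens $\gamma$. Probing at every portal, as in the shortest-cycle algorithm of [16], with $O(\log n)$ test covers gives a first bound.

**Corollary 3.3.** *We can find $\gamma$ with high probability in $\tilde O(\beta n)$ time.*

## 4 Shortest Cycles in an Annulus

Reif's divide-and-conquer algorithm [20] finds a shortest cycle around an undirected annulus, and Italiano et al. [10] combined it with Lemma 2.2. Mozes et al. [16] gave a directed variant for globally shortest cycles and explained why earlier directed versions fail. We need a variant that tolerates short contractible cycles.

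Throughout this section, $A$ is a subgraph of a covering graph of $G$, assembled from copies of disk pieces and $M$ portals. It is drawn in an annulus. We are given an arc $\lambda$ from the inner to the outer boundary that meets $A$ only in portals, each at most once. The *winding number* of a closed walk is its signed number of crossings with $\lambda$.

We assume that closed walks of winding number $\pm1$ project to non-contractible walks of $G$. Simple cycles have winding number $0$ or $\pm1$, so a closed walk of winding number $j$ has length at least $|j|L$.

Fix a vertex $s$ in a component that goes around the annulus. Let $f(j)$ be the minimum length of a closed walk through $s$ with winding number $j$.

**Lemma 4.1.** *For $j\ge1$, we have $f(j)\ge f(1)+(j-1)L$ and $f(-j)\ge f(-1)+(j-1)L$.*

**Proof.** Decompose a walk attaining $f(j)$ into simple cycles. Order them so that the first contains $s$ and each later one meets an earlier one. Some prefix has total winding number $1$, and it forms a closed walk through $s$. The other cycles have total length at least $(j-1)L$. The second inequality is symmetric. ∎

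**Lemma 4.2.** *In $\tilde O(M)$ time we can find a closed walk $C$ through $s$ of winding number $\pm1$ with the following property. Suppose $\gamma$ lifts to a cycle of winding number $1$ in $A$, which we also call $\gamma$. Then $C$ lies in one closed side of $\gamma$, and $C=\gamma$ if $s\in\gamma$.*

**Proof.** Use the five-fold cyclic cover of $A$ and Lemma 3.2 to find shortest closed walks $C^+$ and $C^-$ through $s$ with winding numbers congruent to $1$ and $-1$ modulo $5$.

Suppose $C^+$ does not have winding number $1$. By Lemma 4.1 its winding number is at most $-4$, so $f(1)\ge f(-1)+3L$. The same lemma then forces $C^-$ to have winding number $-1$. If $C^-$ met $\gamma$, inserting two copies of $\gamma$ would give $f(1)\le f(-1)+2L$. So $C^-$ avoids $\gamma$, and we take $C=C^-$.

Otherwise take $C=C^+$. If $s\in\gamma$, then $C=\gamma$ by (U). Suppose instead that $s\notin\gamma$ and $C$ meets $\gamma$. Write $C=C_1C_2C_3$, where $C_2$ runs from the first visit $x$ to $\gamma$ to the last visit $y$. Split $\gamma$ into $\gamma_1$ from $x$ to $y$ and $\gamma_2$ from $y$ to $x$, with $\gamma_1$ empty if $x=y$. Put
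$$X=C_1\gamma_1C_3,\qquad Y=C_2\gamma_2 .$$
Then $|X|+|Y|=f(1)+L$. If $X$ has winding number $j$, then $Y$ has winding number $2-j$.

If $j\ge2$, Lemma 4.1 gives $|X|\ge f(1)+L$, contradicting $|Y|>0$. So $j\le1$. Inserting $1-j$ copies of $\gamma$ into $X$ shows that $|X|\ge f(1)-(1-j)L$, while $|Y|\ge(2-j)L$. Both inequalities must be tight.

By (U) and the positivity of the weights, $Y$ therefore decomposes into lifts of $\gamma$. Distinct lifts are disjoint and $Y$ is connected, so $C_2$ lies on $\gamma$. Both $C_1$ and $C_3$ lie on the side containing $s$. ∎

**Lemma 4.3.** *In $\tilde O(M)$ time we can find a set of closed walks of winding number $\pm1$ in $A$, one of which has length $L$ if $\gamma$ lifts to a cycle of winding number $1$.*

**Proof.** An *instance* consists of a connected subgraph specified by its portals, an interval $\Lambda$ of its portals along $\lambda$, and labels *inner* or *outer* on some portals. We start with the components of $A$, using all their portals along $\lambda$ and no labels. An instance is discarded if $\Lambda$ is empty or the subgraph does not go around the annulus.

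Otherwise, apply Lemma 4.2 at a terminal $s$ of the median portal of $\Lambda$, and record the resulting walk $C$. For each portal $e$ not used by $C$, let $\alpha(e)$ be the signed number of crossings between $C$ and a curve from the inner boundary to $e$. Choose the sign so that the outer boundary would receive value $1$. We obtain all these values by contracting the pieces and traversing the faces of the resulting plane graph.

Create two children:

- The first keeps the portals with $\alpha=1$ and those of $C$. It labels the portals of $C$ *inner* and keeps the part of $\Lambda$ after the median.
- The second keeps the portals with $\alpha=0$ and those of $C$. It labels the portals of $C$ *outer* and keeps the part of $\Lambda$ before the median.

Old labels are inherited. If a child has a portal with both labels, apply Lemma 4.2 in the parent at one such portal, record the result, and discard the child. Otherwise recurse on the child's components.

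Call an instance *live* if three conditions hold. It contains $\gamma$. The points of $\lambda$ just before and after $\Lambda$ are respectively inside and outside $\gamma$. Its inner portals lie inside or on $\gamma$, and its outer portals lie outside or on $\gamma$. One initial instance is live, and a live instance has $\Lambda\neq\emptyset$.

Consider a live instance. If $s\in\gamma$, we record $\gamma$. If $s$ is strictly inside $\gamma$, then $C$ lies inside or on $\gamma$, so every portal of $\gamma$ not used by $C$ has $\alpha=1$. Thus a component of the first child is live. A doubly labeled portal in that child must lie on $\gamma$, in which case we again record $\gamma$. The case where $s$ is outside is symmetric. Since $\Lambda$ shrinks, we eventually record $\gamma$.

The recursion has depth $O(\log M)$. An unlabeled copy of a portal either passes to at most one child or becomes two labeled copies. A labeled copy passes to at most one surviving child. Each portal therefore lies in at most two instances per level, and the total time is $\tilde O(M)$. ∎

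## 5 Lifting Cycles with Few Portals

Fix a preprocessed decomposition with at most $N$ portals, a test cover $\hat G$, and an integer $\ell\ge1$. In this section, $O^*$ hides factors polynomial in $\beta$, $\ell$, and $\log n$. For correctness, we assume that $\hat G$ opens $\gamma$, and that $\gamma$ visits only disk pieces and uses at most $\ell$ portals. The running time and the validity of the reports do not depend on these assumptions.

Delete the annular pieces and their ribbons. The remaining disks and bands form a surface with boundary, and we consider the component containing $\gamma$. Its universal cover is a tree of disks, which we call *tiles*, joined by ribbons. Let $\tilde G$ be the lifted graph. The *word* of a walk is its sequence of directed ribbons, with consecutive opposite ribbons cancelled. The word determines the tile where a lift ends.

### 5.1 A Random Cover

The cycle $\gamma$ is non-contractible, so an infinite lift of it is shifted by one period under a non-trivial deck transformation $\tau$. This transformation translates an axis in the tree of tiles. Choose a ribbon $\tilde R$ on the axis, directed along the translation.

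Let $x$ be the last portal at which the lift crosses $\tilde R$, and let $P$ be the single-period subpath from the head of $x$ to the head of $\tau x$. Then $P$ avoids $\tilde R$. Let $y$ be the first portal at which $P$ crosses $\tau\tilde R$; this crossing is in the forward direction. Choose the projection from $\tilde G$ to $\hat G$ so that the ends of $P$ have distinct images.

Put $D=3(\ell+1)^2$. Form a graph $H$ by taking $D$ copies of each disk piece of $\hat G$ and joining them across each remaining ribbon by an independent uniformly random permutation. It has $K=O(\beta\ell^2)$ ribbons and $O^*(N)$ terminals. Project $\tilde G$ to $H$, sending the first tile of $P$ to the first copy of its piece.

**Lemma 5.1.** *With probability at least $1/2$, the subtree formed by $\tilde R$ and the ribbons crossed by $P$ projects injectively to $H$.*

**Proof.** Reveal the images of its at most $\ell+1$ ribbons one at a time, keeping the revealed subtree connected. While the projection is injective, each new ribbon uses an unrevealed value of a permutation. The image of its new tile is uniform among at least $D-\ell$ choices, of which at most $\ell+1$ cause a collision. The total failure probability is at most $(\ell+1)^2/(D-\ell)\le1/2$. ∎

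Assume this event, and identify $P$ with its image in $H$. Every walk between its ends projects to a non-contractible closed walk. By (U), $P$ and all its subpaths are unique shortest paths in $H$.

Let $R$ and $R'$ be the images of $\tilde R$ and $\tau\tilde R$. The path $P$ avoids $R$, and it avoids $R'$ before $y$. The algorithm tries all $O(K^2)$ pairs $(R,R')$ that lie over the same directed ribbon of $G$ but over different ribbons of $\hat G$. We describe the computation for one pair.

Add independent random infinitesimals, of lower order than the earlier ones, to the portals of $H$. With high probability, all shortest paths in $H-R$ and $H-R'$ then have unique portal sequences [19].

### 5.2 Stable Terminals

Let $s_1,\dots,s_k$ be the heads of the portals of $R$, in order. We name each tile by its word from the head tile of $\tilde R$.

For a terminal $w$ reachable from these sources in $H-R$, let $q_i$ be the path from $s_i$ in a shortest path tree directed toward $w$. For each ribbon $e$, let $q_i|e$ be the prefix of $q_i$ that ends with its first portal in $e$, or all of $q_i$ if there is none. The *signature* of $q_i$ is the list of the words of $q_i|e$, over all ribbons $e$.

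We call $w$ *stable* for an interval $I=[i,j]$ if $q_i$ and $q_j$ have equal signatures. Unreachable terminals count as stable. We associate two sets with $I$:

- $U_I$ is the set of terminals that are unstable for $I$.
- $W_I$ consists of the empty word and the words of length at most $\ell$ of those shortest paths from $s_i$ in $H-R$ that end with their first crossing of some ribbon.

Two applications of Lemma 3.2 give $U_I$ and $W_I$ in $O^*(N)$ time. We store words in a trie and propagate signatures, as lists of $K$ pointers, down the two shortest path trees.

**Lemma 5.2.** *(a) Among any family of disjoint intervals, a terminal is unstable for only $O(K^2)$.*

*(b) $|W_I|=O(K^2)$.*

*(c) If $P$ starts in $I$ and passes through a terminal $w$ that is stable for $I$, then every tile visited by $P$ up to $w$ belongs to $W_I$.*

**Proof.** Fix a ribbon $e$, and remove the bands $R$ and $e$ from the surface carrying $H$. Apply Lemma 2.3, with $Z$ the segment containing the sources, and with $w$ and the two ends of the band $e$ as targets. In this surface, equality of words is the same as homotopy.

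Lemma 2.3(b) shows that the word of $q_i|e$ changes $O(K)$ times as $i$ increases. Lemma 2.3(a) shows that shortest paths from one source first cross $e$ with $O(K)$ different words. Summing over $e$ gives (a) and (b).

For (c), let $I=[i,j]$ and let $P$ start at $s_c$. Its prefix ending at $w$ is $q_c$. Since $q_i|e$ and $q_j|e$ have equal words, they enclose a disk as in Lemma 2.3(c), and $q_c$ starts in that disk. It stays there until it ends, crosses $e$, or meets one of the two bounding paths. In the last case it follows that path from then on. Consequently, if $q_c$ crosses $e$, then so does $q_i$, and $q_c|e$ has the same word as $q_i|e$.

By Lemma 5.1, whenever $P$ enters a new tile, it crosses a ribbon of $H$ for the first time. That tile is therefore in $W_I$. ∎

**Corollary 5.3.** *For $1\le u\le N$, we can partition the sources into $O^*(N/u)$ intervals with $|U_I|\le u$, in $O^*(N^2/u)$ time.*

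**Proof.** Start with one interval, and bisect any interval with $|U_I|>u$. Singletons have no unstable terminals. By Lemma 5.2(a), only $O^*(N/u)$ intervals are split at each of the $O(\log N)$ levels. ∎

Apply the corollary with $u=N^{1/2}$ to obtain $O^*(N^{1/2})$ intervals $I$.

Apply the same construction to $H-R'$ with all edges reversed, using the tails of the portals of $R'$ as sources and $u=N^{3/4}$. This gives $O^*(N^{1/4})$ intervals $J$, with sets $U'_J$ and $W'_J$. Lemma 5.2(c) applies in the same way to the reversal of the part of $P$ before $y$.

### 5.3 A Small Subgraph Containing the Lift

Even when $\tau$ is known, $P$ may make long excursions away from its axis. The next lemma captures these excursions.

**Lemma 5.4.** *For each interval $I$, we can construct in $O^*(N)$ time a set $X_I$ of $O^*(N)$ portals of $\tilde G$ that contains all portals of $P$ if $P$ starts in $I$. Their tiles have words of length $O(\ell)$.*

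**Proof.** First include every portal incident to a tile of $W_I$.

Next, keep in $H$ only the portals with both ends in $U_I$. In this subgraph, compute a shortest path tree on $U_I$ from each $z\in U_I$, and truncate it after $\ell$ portals. Lift this tree from every copy of $z$ that lies in a tile of $W_I$ or in an adjacent tile. Include all portals of the lifted trees. There are $O(K^3)$ possible starting tiles, so the total time and size are $O^*(N+|U_I|^2)=O^*(N)$.

If $P$ has no stable terminal, it lies in one of the lifted trees, because it is a unique shortest path. Otherwise let $w$ be its last stable terminal. By Lemma 5.2(c), the first step includes all portals of $P$ before $w$, and also the next portal if there is one. The head $z$ of that next portal lies in a tile adjacent to one of $W_I$. The rest of $P$ is a unique shortest path from $z$ whose terminals all lie in $U_I$, so the second step includes its portals. ∎

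### 5.4 Finding the Cycle

**Lemma 5.5.** *There is an $O^*(N^{7/4})$ time procedure that, under the assumptions of this section, reports $L$ with probability at least $1/3$.*

**Proof.** For each pair $(R,R')$, perform two searches.

*First search.* Consider every $I$ and $J$, and all words $\omega\in W_I$ and $\omega'\in W'_J$ that end in the same piece of $H$. Reduce the word $\omega\cdot\operatorname{rev}(\omega')\cdot R'$. Keep it if it ends with $R'$ and its projection to $G$ is cyclically reduced. It then defines a deck transformation $\tau'$ whose axis contains $\tilde R$.

The quotient of the tree of tiles by $\tau'$ is a cycle with trees attached. Any finite part of it is therefore drawn in an annulus, and a segment across the band $\tilde R$ serves as the arc $\lambda$. Let $A$ consist of the images of the portals of $X_I$ and their tiles. Since all words have length $O(\ell)$, we can construct $A$ in $O^*(N)$ time.

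A closed walk of winding number $\pm1$ in $A$ projects to the free homotopy class of $\tau'$ or its inverse. The test cover opens this class, because $R$ and $R'$ lie over different ribbons of $\hat G$. We may thus apply Lemma 4.3 and report the results. There are $O^*(N^{1/2}\cdot N^{1/4})$ choices, each costing $O^*(N)$ time.

*Second search.* Consider every $I$ and every portal $y'$ of $R'$ whose head is in $U_I$. Let $J$ be the interval containing its tail. Project $U_I\cup U'_J$ to $G$, and keep in $\hat G$ only the lifts of portals with both ends in this projection. Use Lemma 3.2 to search between distinct lifts of the projected head of $y'$, and report the results. There are $O^*(N^{1/2}\cdot N^{1/2})$ choices, each costing $O^*(N^{3/4})$ time.

*Correctness.* Take the correct pair $(R,R')$. Let $I$ contain the start of $P$, and let $J$ contain the tail of $y$. There are three cases.

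1. Some terminal of $P$ before $y$ is stable for both $I$ and $J$. By Lemma 5.2(c), applied in both directions, its tile is reached by a word $\omega\in W_I$ from the head tile of $\tilde R$, and by a word $\omega'\in W'_J$ from the tail tile of $\tau\tilde R$. So the first search tries $\tau'=\tau$.
2. Some terminal of $P$ after $y$ is stable for $I$. Then the tail tile of $\tau\tilde R$ belongs to $W_I$. The first search again tries $\tau'=\tau$, with $\omega'$ empty.
3. Otherwise every terminal of $P$ lies in $U_I\cup U'_J$, and the head of $y$ lies in $U_I$. The second search reports $L$ when $y'=y$.

In the first two cases, Lemma 5.4 shows that $A$ contains the image of $P$. This is a lift of $\gamma$ with winding number $1$, so Lemma 4.3 yields a report of length $L$. The success probability follows from Lemma 5.1. ∎

## 6 Computing Shortest Non-trivial Cycles

It remains to handle cycles that enter annular pieces or use many portals. We choose the decomposition so that few portals border annuli. Cycles with many portals are found by sampling, as in Ullman and Yannakakis [22].

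Choose $\rho=\sqrt\beta\log^{O(1)}n$ so that a probe takes $O(\rho\sqrt n)$ time. If $\rho>\sqrt n$, then $n=\beta^{O(1)}$ and Corollary 3.3 suffices.

Otherwise, preprocess the decomposition used for probes and a second decomposition with $t=\lceil\rho\sqrt n\,\rceil$. This takes $O(n\log n)$ time. The second decomposition has $N=O(\beta\rho\sqrt n)$ portals, of which $O(\sqrt n/\rho)$ border annuli. Put $\ell=\lceil\beta\rho^2\rceil$, and repeat the following trial $O(\log n)$ times. Portals below belong to the second decomposition, and probing a portal means probing an end of its original edge.

1. Draw a test cover using Lemma 2.4, and identify the lifts of the preprocessed pieces.
2. Probe every portal that borders an annulus.
3. Probe $\lceil\sqrt n/\rho\rceil$ independent uniformly random portals.
4. Apply Lemma 5.5.

Suppose the test cover opens $\gamma$. Cycles that use no portal were handled in Section 3. If $\gamma$ uses a portal and visits an annular piece, step 2 reports $L$. If it uses more than $\ell$ portals, step 3 reports $L$ with constant probability, because $(\ell/N)(\sqrt n/\rho)=\Omega(1)$. In the remaining case, step 4 reports $L$ with constant probability. So, with high probability, some trial succeeds.

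Steps 1–3 take $O(n)$ time per trial. For some constant $C$, the total time for step 4 is
$$O\big((\beta\log n)^C n^{7/8}\big)=O\big(\beta^Cn^{15/16}\big)=O\big(n+\beta^{16C}\big).$$

For non-null-homologous cycles, let $\gamma$ be the shortest such cycle, and use only the first double cover of Lemma 2.4. It opens $\gamma$ with probability $1/2$, and every walk it opens is non-null-homologous. Property (U) and all later arguments hold with "non-null-homologous" in place of "non-contractible". For non-separating cycles, first fill the punctures, since a simple cycle on a closed surface is non-separating exactly when it is non-null-homologous.

**Theorem 6.1.** *Let $G$ be a non-negatively weighted directed graph of complexity $n$, cellularly embedded on an orientable surface of genus $g$ with $b$ boundary cycles. With high probability, a shortest non-contractible cycle and a shortest non-null-homologous cycle can be found in $O(n\log n+(g+b)^{O(1)})$ time, and a shortest non-separating cycle in $O(n\log n+g^{O(1)})$ time.*

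## 7 Surfaces with Many Boundary Cycles

When $b$ is large, we consider one puncture at a time and share work through a recursive decomposition, as Łącki et al. [15] do in the plane. Distances outside a region no longer have the planar Monge structure, so we need a substitute.

**Lemma 7.1.** *Suppose a graph lies on an orientable surface of genus $h$ with $O(1)$ boundary circles, and $k$ of its leaves lie on the boundary. Given the distances among these leaves, we can partition the finite entries, in $\tilde O(k^2)$ time, into Monge blocks with $\tilde O((h+1)k)$ rows and columns in total.*

**Proof.** Treat each component of the graph separately. Apart from the diagonal, repeated halving gives submatrices whose rows and columns come from disjoint boundary segments, with $O(k\log k)$ rows and columns in total. Quarter each submatrix recursively until all parts are Monge blocks. Testing a part takes time linear in its area.

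For the analysis, break ties between paths consistently. By Lemma 2.3(b), the homotopy class of the shortest path changes $O(h+1)$ times along each row or column.

Suppose the four corner paths of a part are homotopic. Apply Lemma 2.3(c) to its two extreme columns and then, reversing the paths, to each row. Each intermediate path must leave the resulting disk by merging with a bounding path. So all paths of the part are homotopic. Its entries are then distances between two boundary segments of the planar universal cover, and it is a Monge block.

Hence a part is split only if the class changes along one of its sides. At depth $d$, this happens for $O((h+1)2^d)$ parts. Summing their side lengths over all depths gives the bound. ∎

We may assume $b\ge1$. Fix a puncture $q$. Apply Lemma 3.1 with $q$ as the only puncture and $t=\lceil\sqrt{n/(g+1)}\,\rceil$, and move the other punctures slightly off $F$.

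A simple cycle that is non-contractible in a punctured piece is non-contractible in $\Sigma$. Indeed, either it separates a puncture from $q$, or it goes around an annular piece, whose core bounds no disk avoiding $q$ because plain disks were erased. The algorithm of [15] finds a shortest non-contractible cycle on a sphere with any number of boundaries in $O(n\log^3n)$ time. We run it on all pieces, and may then assume that $\gamma$ crosses $F$.

Split the pieces recursively with planar cycle separators, balancing in turn size, boundary vertices, and boundary circles. This is the standard construction of a recursive division with few holes [13; 15, §2.2]. We push the separators off the vertices and subdivide the edges they cross, so each *region* is a connected planar subsurface. Starting from the division with region size $O(n/(g+1))$, we obtain a forest with these properties:

- There are $O(g+1)$ *top* regions, each with $O(\sqrt{n/(g+1)})$ boundary vertices.
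- Every region has $O(1)$ boundary circles and $O(1)$ children. Leaves contain $O(1)$ vertices and punctures.
- The sizes of all regions sum to $\tilde O(n)$, as do the squares of their numbers of boundary vertices.

Regard each puncture in a leaf as a further child of that leaf. In each region $Q$ that contains a puncture other than $q$, choose one such puncture $p_Q$. Apply Corollary 3.3 with only $q$ and the chosen punctures of the top regions. This finds $\gamma$ in $\tilde O((g+1)n)$ time unless $\gamma$ bounds a disk $\Delta\subset\bar\Sigma$ containing none of them. Assume it does, and let $p$ be a puncture in $\Delta$.

Choose a curve from $q$ to $p_Q$ for each top region $Q$ with a chosen puncture. For a child $Q'$ of $Q$ with a chosen puncture, extend the curve of $Q$ inside $Q$ to $p_{Q'}$. Let $G_Q$ be the double cover defined by the parity of crossings with the curve of $Q$. It is a test cover, and $G_Q$ and $G_{Q'}$ agree outside $Q$.

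**Lemma 7.2.** *For some region $Q$ and child $Q'$, the cycle $\gamma$ passes through a boundary vertex of $Q$ and is opened by $G_{Q'}$.*

**Proof.** The cycle meets the top region containing $p$, since it separates $p$ from the puncture chosen there. Let $Q$ be the lowest region containing $p$ that $\gamma$ meets, and let $Q'$ be its child containing $p$. Since $Q'$ is connected, $Q'\subset\Delta$. Thus $\gamma$ separates $p_{Q'}$ from $q$. It also meets $Q$ and crosses $F$, so it passes through the boundary of $Q$. ∎

It suffices to search between the two lifts of every boundary vertex of $Q$ in $G_{Q'}$, for all such pairs $Q,Q'$. The *internal* and *external matrices* of a region in a double cover list the distances between lifts of its boundary vertices, using only walks inside or outside the region, respectively.

Over any region, each of our covers has constant genus. So Lemma 2.1 gives an internal matrix in time near-linear in the sizes of the region and the matrix. Over the complement of a region, each cover has genus $O(g+1)$ and $O(1)$ boundary circles.

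We compute the external matrix of $Q$ in $G_Q$ from the top down. For a top region $Q$, first compute the internal matrices of all other top regions in $G_Q$. By Lemmas 7.1 and 2.2, each of the $O(\sqrt{n/(g+1)})$ required searches takes $\tilde O(\sqrt{(g+1)n})$ time. The cost is $\tilde O(n)$ per top region.

Now let $Q'$ be a child of $Q$. The external matrix of $Q$ and the internal matrices of the siblings of $Q'$ in $G_{Q'}$ determine the external matrix of $Q'$. The external matrix of $Q$ and its internal matrix in $G_{Q'}$ support the searches of Lemma 7.2. If $Q$ and its children have $k$ boundary vertices in total, these tasks need $O(k)$ searches of $\tilde O((g+1)k)$ time each. Summing over the forest gives our second result.

**Theorem 7.2.** *For any number of boundary cycles, a shortest non-contractible cycle in a non-negatively weighted directed graph of complexity $n$ on an orientable surface of genus $g$ can be found with high probability in $(g+1)n\log^{O(1)}n$ time.*

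## 8 Conclusions and Future Work

We have shown that the topology of the surface need contribute only an additive term to the time for finding a shortest non-trivial directed cycle.

The natural goal is $\tilde O(n+g^2)$ time for every $b$. At $g=\Theta(n)$, this would match one shortest path computation from every vertex. We have not proved this bound. The exponent of $g+b$ in Theorem 6.1 is large, mainly because of the random cover and the small saving from $N^2$ to $N^{7/4}$. Theorem 7.2 avoids $b$ but keeps a multiplicative factor of $g$, which comes from the external matrices.

Our methods also do not give a deterministic version of Theorem 6.1, or reduce its leading term to $O(n\log\log n)$, the dependence on $n$ that Fox [9] asked about.

## References

1. G. Borradaile and P. Klein. An $O(n\log n)$ algorithm for maximum $st$-flow in a directed planar graph. *J. ACM*, 2009.
2. S. Cabello, E. W. Chambers, and J. Erickson. Multiple-source shortest paths in embedded graphs. *SIAM J. Comput.*, 2013.
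3. S. Cabello, É. Colin de Verdière, and F. Lazarus. Finding shortest non-trivial cycles in directed graphs on surfaces. *SoCG*, 2010.
4. É. Colin de Verdière. Computational topology of graphs on surfaces. arXiv:1702.05358.
5. D. Eppstein. Dynamic generators of topologically embedded graphs. *SODA*, 2003.
6. J. Erickson. Shortest non-trivial cycles in directed surface graphs. *SoCG*, 2011.
7. J. Erickson and S. Har-Peled. Optimally cutting a surface into a disk. *Discrete Comput. Geom.*, 2004.
8. J. Fakcharoenphol and S. Rao. Planar graphs, negative weight edges, shortest paths, and near linear time. *J. Comput. Syst. Sci.*, 2006.
9. K. Fox. Shortest non-trivial cycles in directed and undirected surface graphs. *SODA*, 2013. arXiv:1111.6990.
10. G. F. Italiano, Y. Nussbaum, P. Sankowski, and C. Wulff-Nilsen. Improved algorithms for min cut and max flow in undirected planar graphs. *STOC*, 2011.
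11. H. Kaplan, S. Mozes, Y. Nussbaum, and M. Sharir. Submatrix maximum queries in Monge matrices and Monge partial matrices, and their applications. *SODA*, 2012.
12. P. N. Klein. Multiple-source shortest paths in planar graphs. *SODA*, 2005.
13. P. N. Klein, S. Mozes, and C. Sommer. Structured recursive separator decompositions for planar graphs in linear time. *STOC*, 2013.
14. M. Kutz. Computing shortest non-trivial cycles on orientable surfaces of bounded genus in almost linear time. *SoCG*, 2006.
15. J. Łącki, Y. Nussbaum, P. Sankowski, and C. Wulff-Nilsen. Single source – all sinks max flows in planar digraphs. *FOCS*, 2012. arXiv:1210.4811.
16. S. Mozes, C. Nikolaev, Y. Nussbaum, and O. Weimann. Minimum cut of directed planar graphs in $O(n\log\log n)$ time. *SODA*, 2018. arXiv:1512.02068.
17. S. Mozes, Y. Nussbaum, and O. Weimann. Faster shortest paths in dense distance graphs, with applications. arXiv:1404.0977.
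18. S. Mozes and C. Wulff-Nilsen. Shortest paths in planar graphs with real lengths in $O(n\log^2n/\log\log n)$ time. *ESA*, 2010.
19. K. Mulmuley, U. V. Vazirani, and V. V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica*, 1987.
20. J. H. Reif. Minimum $s$-$t$ cut of a planar undirected network in $O(n\log^2n)$ time. *SIAM J. Comput.*, 1983.
21. C. Thomassen. Embeddings of graphs with no short noncontractible cycles. *J. Combin. Theory Ser. B*, 1990.
22. J. D. Ullman and M. Yannakakis. High-probability parallel transitive-closure algorithms. *SIAM J. Comput.*, 1991.
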